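\documentclass[10pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\M}{\mathcal M_\sigma}
\newcommand{\Xcon}{X_{\mathrm{con}}}
\newcommand{\Xres}{X_{\mathrm{res}}}
\newcommand{\Pseq}{P_{\mathrm{seq}}}
\newcommand{\Pres}{P_{\mathrm{res}}}
\newcommand{\Pst}{P_{\mathrm{st}}}
\newcommand{\hcon}{h_{\mathrm{con}}}
\newcommand{\hres}{h_{\mathrm{res}}}
\newcommand{\FSP}{\operatorname{FSP}}
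\newcommand{\SSP}{\operatorname{SSP}}
\newcommand{\FSSP}{\operatorname{FSSP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Finite cores without unique representation]{Finite-Core Exhaustion
without Unique Representation and the Exact Range of Strict
Sequential-Pressure Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(X\) be the coded shift generated by an arbitrary set of words. We give an
exact formula for the \(\bar d\)-distance from an invariant measure to the
measures carried by the finitely generated subshifts of \(X\), its finite
cores. This distance vanishes for every measure carried by the concatenation
set. It follows that the core pressures converge to the sequential pressure for
every continuous potential, which removes the unique-representation hypothesis
from a theorem of Hedges and from its computability consequences.

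We also characterize the presentations satisfying the equality
\(\FSP=\FSSP\) conjectured by Burr, Das, Wolf, and Yang, by computing the
distance from an arbitrary potential to each of the two classes. The equality
holds whenever some word of \(X\) occurs in no generator. On the other hand,
every infinite coded shift has a uniquely represented presentation for which it
fails, and there is a binary coded shift on which it fails for every generating
set.
\end{abstract}

\keywords{Coded shifts, sequential pressure, \(\bar d\)-metric, equilibrium
states, computable analysis}
\subjclass[2020]{Primary 37B10; Secondary 37D35, 37A35, 03D78}

\maketitle

\section{Introduction}

A coded shift, in the sense of Blanchard and Hansel \cite{BH}, is the closure of
the set of bi-infinite concatenations of a family of words. Keeping only
finitely many of the words produces a sofic subshift, called a finite core. One
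would like to know which invariant measures, and how much of the pressure, the
finite cores can detect.

Burr, Das, Wolf, and Yang \cite{BDWY} proved that the cores recover the pressure
of every uniform limit of potentials for which the concatenation set carries
strictly more pressure than its complement. They conjectured that these limits
are all the potentials for which the concatenation set carries full pressure.
Hedges \cite{Hedges} identified the limit of the core pressures for every
continuous potential, and refuted the conjecture with one presentation of the
full binary shift. Both papers assume that each concatenation can be cut into
generators in only one way.

We remove that assumption and prove the approximation at the level of individual
measures, in Ornstein's \(\bar d\)-metric. We then give a necessary and
sufficient condition for the conjectured equality, and show that its failure is
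not just the effect of a poor choice of generators.

\subsection{Coded presentations}

Let \(\A\) be a finite alphabet and \(\sigma\) the left shift on
\(\Sigma=\A^\Z\). A \emph{generating set} is any nonempty set \(\G\) of nonempty
words. We write \(\G^*\) for the set of finite concatenations of generators and
\(W_n=\G^*\cap\A^n\). A \emph{decomposition} of \(x\in\Sigma\) is a set
\(B\subset\Z\), unbounded above and below, such that \(x_{[s,t)}\in\G\) for any
consecutive elements \(s<t\) of \(B\). The points having a decomposition form
the concatenation set \(\Xcon(\G)\). Its closure is the coded shift
\(X=X(\G)\), and \(\Xres(\G)=X\setminus\Xcon(\G)\) is the residual set. If no
point has two decompositions, \(\G\) \emph{uniquely represents} \(\Xcon(\G)\).
This is never assumed below.

Enumerate \(\G=\{g_1,g_2,\ldots\}\) in any order, and let \(F_m\) be the set of
generators of index at most \(m\). The \emph{finite cores} are the subshifts
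\(X_m=X(F_m)\).

For a subshift \(Y\), let \(\M(Y)\) be its set of invariant Borel probability
measures. The free energy of \(\mu\) for a continuous potential \(\varphi\) is
\(P_\mu(\varphi)=h_\mu+\int\varphi\,d\mu\), and its supremum over \(\M(Y)\) is
the pressure \(P_Y(\varphi)\). A measure in \(\M(X)\) is \emph{sequential} if it
gives full mass to \(\Xcon(\G)\), and \emph{residual} if it gives full mass to
\(\Xres(\G)\). The suprema of free energy over these two classes are
\(\Pseq(\varphi,\G)\) and \(\Pres(\varphi,\G)\), with
\(\sup\varnothing=-\infty\). Their values at \(\varphi=0\) are \(\hcon\) and
\(\hres\).

To measure how far a point is from being a concatenation, put
\[
 D_n(x)=\min_{w\in W_n}\#\{0\leq i<n:x_i\neq w_i\},
 \qquad
 \Delta(x)=\inf_{t\in\Z}\ \liminf_{n\to\infty}\frac{D_n(\sigma^tx)}{n},
\]
where \(D_n=+\infty\) if \(W_n\) is empty. The function
\(\Delta:\Sigma\to[0,1]\) is Borel and shift-invariant, and it vanishes on
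\(\Xcon(\G)\). Recall that \(\bar d(\mu,\nu)\) is the infimum of
\(\lambda\{(x,y):x_0\neq y_0\}\) over all joinings \(\lambda\) of \(\mu\) and
\(\nu\).

\begin{theorem}[Distance to the finite cores]
\label{thm:dbar}
For every generating set \(\G\) and every \(\mu\in\M(\Sigma)\),
\[
 \lim_{m\to\infty}\ \inf_{\nu\in\M(X_m)}\bar d(\mu,\nu)=\int\Delta\,d\mu.
\]
If \(\mu\) is ergodic, the infima may be restricted to ergodic \(\nu\). In
particular, every sequential measure is a \(\bar d\)-limit of measures carried
by finite cores.
\end{theorem}

Entropy and integrals of continuous functions are \(\bar d\)-continuous, so this
determines the limit of the core pressures. In the next statement,
\(S_n\varphi=\sum_{i<n}\varphi\circ\sigma^i\), \([w]\subset\Sigma\) is the
cylinder of \(w\) at the origin, and \(\varphi\) is extended continuously to
\(\Sigma\) in any way.

\begin{theorem}[Exhaustion for arbitrary generating sets]
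\label{thm:exhaustion}
For every generating set \(\G\) and every \(\varphi\in C(X)\),
\[
 \Pseq(\varphi,\G)=\lim_{m\to\infty}P_{X_m}(\varphi)
 =\sup_{n\geq1}\frac1n\log\sum_{w\in W_n}\exp\Bigl(\inf_{[w]}S_n\varphi\Bigr).
\]
The common value is also the supremum of \(P_\mu(\varphi)\) over all
\(\mu\in\M(X)\) with \(\int\Delta\,d\mu=0\).
\end{theorem}

Under unique representation, the first equality is \cite[Theorem~1.1]{Hedges}.
The proof there, like that in \cite{BDWY}, induces on the generator boundaries.
For a general \(\G\), a sequential measure may admit no stationary choice of
boundaries at all (Example~\ref{ex:nolift}). We instead apply Kingman's
subadditive ergodic theorem to \(D_n\) and correct a typical point block by
block.

For \(\varphi=0\), Theorem~\ref{thm:exhaustion} can also be deduced from two
results of Staiger in formal language theory: the entropy of \(\G^*\) is
approximated by finitely generated submonoids \cite{Staiger88}, and it gives the
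Hausdorff dimension of the set of one-sided infinite concatenations
\cite{Staiger93}. Correcting words so that they can be concatenated is the idea
behind edit approachability \cite{CTY}, and \(\bar d\)-approximation by sofic
shifts is studied in \cite{KKK}.

We turn to the conjecture. In the notation of \cite{BDWY,Hedges},
\[
 \FSP(X,\G)=\{\varphi:\Pseq(\varphi,\G)=P_X(\varphi)\},\qquad
 \SSP(X,\G)=\{\varphi:\Pseq(\varphi,\G)>\Pres(\varphi,\G)\},
\]
and \(\FSSP(X,\G)\) is the closure of \(\SSP(X,\G)\) in \(C(X)\). The conjecture
asserts that \(\FSP=\FSSP\).

Say that \(\mu\) is \emph{approximable} by a class of measures if the class
contains a sequence \(\nu_i\) with \(\nu_i\to\mu\) weak-star and
\(h_{\nu_i}\to h_\mu\). Call an ergodic measure on \(X\) \emph{stable} if it is
not approximable by residual measures. Stable measures are sequential. Let
\(\Pst(\varphi,\G)\) be the supremum of their free energies. Distances in
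\(C(X)\) refer to the uniform norm, and the distance to the empty set is
\(+\infty\).

\begin{theorem}[Distances to FSP and FSSP]
\label{thm:distance}
For every generating set \(\G\) and every \(\varphi\in C(X)\),
\begin{align*}
 \dist\bigl(\varphi,\FSP(X,\G)\bigr)
   &=\tfrac12\bigl(P_X(\varphi)-\Pseq(\varphi,\G)\bigr),\\
 \dist\bigl(\varphi,\FSSP(X,\G)\bigr)
   &=\tfrac12\bigl(P_X(\varphi)-\Pst(\varphi,\G)\bigr).
\end{align*}
Hence \(\FSP(X,\G)\) is never empty, and \(\FSP(X,\G)=\FSSP(X,\G)\) if and only
if \(\Pst(\cdot,\G)=\Pseq(\cdot,\G)\).
\end{theorem}

The perturbation argument behind this theorem is in the tradition of Israel
\cite{Israel} and Phelps \cite{Phelps}. The criterion is easy to verify in two
broad situations.

\begin{corollary}[Where the conjecture holds]
\label{cor:positive}
We have \(\FSP(X,\G)=\FSSP(X,\G)\) if some word of \(X\) occurs in no generator,
or if every residual measure has entropy zero.
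\end{corollary}

For instance, the first condition holds for a synchronized shift generated by
the return words to a synchronizing word. In the negative direction,
\cite[Theorem~1.2]{Hedges} gives a Dyck-type presentation of the full binary
shift with \(\Pres=P_X\). We show that every infinite coded shift has such a
presentation, and that no sequential pressure has to be sacrificed.

\begin{theorem}[Failure on every infinite coded shift]
\label{thm:everyshift}
Suppose that \(X=X(\G)\) is infinite. There is a generating set
\(\Hc\subset\G^*\) which uniquely represents \(\Xcon(\Hc)\), such that
\(X(\Hc)=X\) and
\[
 \Pseq(\varphi,\Hc)=\Pseq(\varphi,\G),\qquad
 \Pres(\varphi,\Hc)=P_X(\varphi)
 \qquad(\varphi\in C(X)).
\]
Thus \(\FSP(X,\Hc)=\FSP(X,\G)\neq\varnothing\), while
\(\FSSP(X,\Hc)=\varnothing\). A length-ordered list of \(\Hc\) can be computed
from any enumeration of \(\G\).
\end{theorem}

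Taking \(\G=\A\) with \(|\A|\geq2\) gives a presentation of the full shift with
\(\FSP=C(X)\) and \(\FSSP=\varnothing\). The existence of some uniquely
representing set is a theorem of B\'eal, Perrin, and Restivo
\cite[Corollary~35]{BPR}, whose proof is constructive; see
\cite[Section~1.2]{KLW}. What is new here is the control of the two pressures,
which is not apparent for that construction, as noted in
\cite[Section~1.2]{BDWY}.

One could still hope that the conjecture holds on each coded shift for a
well-chosen generating set. This is also false.

\begin{theorem}[Failure for every presentation]
\label{thm:everycode}
There is a coded shift \(X\subset\{0,1\}^\Z\) such that every generating set
\(\G\) with \(X(\G)=X\) satisfies \(\Pres(\varphi,\G)=P_X(\varphi)\) for all
\(\varphi\in C(X)\). Hence \(\FSSP(X,\G)=\varnothing\neq\FSP(X,\G)\) for every
such \(\G\). For one uniquely representing choice, \(\FSP(X,\G)=C(X)\).
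\end{theorem}

For the single potential \(\varphi=0\), a presentation-independent obstruction
to \(\Pseq>\Pres\) appears in the introduction of \cite{KSW}. Finally, the
failure of the conjecture does not require \(\SSP\) to be empty: in
Example~\ref{ex:gap} it fails although \(\hcon>\hres\).

\subsection{Computability and consequences}

We use the computability conventions of \cite{Hedges}. An algorithm receives an
enumeration of \(\G\), with an end marker if \(\G\) is finite; a list of the
words of \(X\) in nondecreasing order of length; and a name for
\(\varphi\in C(\Sigma)\), that is, rational locally constant approximations with
prescribed uniform errors. It also receives a rational \(\eps>0\). Call the
algorithm \emph{sound} if, on every such input on which it halts, its output is
within \(\eps\) of \(P_X(\varphi)\).

\begin{corollary}[Computability from an arbitrary presentation]
\label{cor:compute}
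There is a sound algorithm which halts whenever
\(\eps>\dist(\varphi|_X,\FSP(X,\G))\). No sound algorithm halts on an input with
\(\eps<\dist(\varphi|_X,\FSP(X,\G))\).

In particular, if \(\varphi|_X\in\FSP(X,\G)\), then \(P_X(\varphi)\) is
computable and the set of equilibrium states is recursively compact, uniformly
in the data. A unique equilibrium state is then computable as well.
\end{corollary}

For uniquely representing \(\G\), the second paragraph is
\cite[Corollary~1.3]{Hedges}, and noncomputability outside \(\FSP\) is
\cite[Theorem~A(iii)]{BDWY}.

Section~\ref{sec:prelim} collects the facts we need about measures and partition
sums. The five theorems and Corollary~\ref{cor:positive} are proved in
Section~\ref{sec:cores}. Section~\ref{sec:consequences} contains the proof of
Corollary~\ref{cor:compute} and the two examples.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Coded shifts and invariant measures}

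We write \(\Lcal_n(Y)\) for the set of words of length \(n\) occurring in a
subshift \(Y\), and \(w^\infty\) for the two-sided periodic point with period
block \(w\). Products and powers of sets of words denote concatenation.

If \(V\) is a finite generating set, then \(\Xcon(V)\) is compact and so equals
\(X(V)\). Thus \(X_m\subset\Xcon(\G)\). If moreover \(V\subset\G^*\), then
\(X(V)\subset X_m\) for all large \(m\). Every word of \(X\) occurs in a point
of \(\Xcon(\G)\), hence in a word of \(\G^*\).

The pairs \((x,B)\), with \(B\) a decomposition of \(x\), form a Borel subset of
\(\Sigma\times\{0,1\}^\Z\). Therefore \(\Xcon(\G)\) is analytic, and hence
universally measurable \cite[Theorem~21.10]{Kechris}. We evaluate it with
completed measures. Since it is invariant, each ergodic measure on \(X\) is
either sequential or residual. A residual measure is carried by a Borel subset
of \(\Xres(\G)\), so almost all its ergodic components are residual.

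Entropy is affine and upper semicontinuous on \(\M(X)\), and every continuous
potential has an ergodic equilibrium state \cite{Walters}. Consequently
\begin{equation}\label{eq:max}
 P_X(\varphi)=\max\{\Pseq(\varphi,\G),\Pres(\varphi,\G)\}.
\end{equation}
The supremum of free energy over any nonempty class of measures is
\(1\)-Lipschitz in \(\varphi\). Convergence in \(\bar d\) implies weak-star
convergence and convergence of entropy \cite[Section~I.9]{Shields}.

\begin{lemma}[Two independent words]
\label{lem:ab}
If \(X(\G)\) is infinite, there are \(\ell\geq1\) and \(a,b\in W_\ell\) such
that \(a\) does not occur in \(b^\infty\) and \(b\) does not occur in
\(a^\infty\).
\end{lemma}

\begin{proof}
The orbits of the points \(w^\infty\), for nonempty \(w\in\G^*\), have dense
union in \(X\). Hence two of these orbits, those of \(a^\infty\) and
\(b^\infty\) say, are distinct. After passing to powers we may assume
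\(|a|=|b|=\ell\). Two sequences of period \(\ell\) sharing a word of length
\(\ell\) lie on the same orbit, so \(a\) and \(b\) are as required.
\end{proof}

\subsection{Partition sums}

Fix \(\varphi\in C(\Sigma)\). For \(V\subset\A^n\), put
\[
 Z(V)=\sum_{w\in V}\exp\Bigl(\inf_{[w]}S_n\varphi\Bigr),
 \qquad p(V)=\frac1n\log Z(V),
\]
and define \(\overline Z(V)\) with suprema in place of infima. If each of
\(U,V\) consists of words of a single length, then
\begin{equation}\label{eq:super}
 Z(UV)\geq Z(U)Z(V).
\end{equation}
The oscillation of \(S_n\varphi\) on cylinders of length \(n\) is \(o(n)\),
uniformly, and \(\overline Z(\Lcal_n(Y))\) is submultiplicative. The variational
principle \cite{Walters} therefore gives, for every subshift \(Y\),
\begin{equation}\label{eq:pressure}
 P_Y(\varphi)=\lim_{n\to\infty}p(\Lcal_n(Y))
 =\inf_{n\geq1}\frac1n\log\overline Z(\Lcal_n(Y)).
\end{equation}

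\begin{lemma}[Padding]
\label{lem:padding}
Let \(\varnothing\neq V\subset\A^n\) and \(V'=u_0Vu_1V\cdots Vu_r\), where
\(r\geq1\) and the \(u_i\) are fixed, possibly empty, words. If the \(u_i\) make
up a fraction \(\theta\) of the length of the words in \(V'\), then
\[
 p(V')\geq p(V)-\theta\,(2\|\varphi\|+\log|\A|).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:super}, \(p(V')\geq(1-\theta)p(V)-\theta\|\varphi\|\). Also
\(p(V)\leq\|\varphi\|+\log|\A|\).
\end{proof}

\begin{lemma}[Block measures]
\label{lem:block}
Let \(\varnothing\neq V\subset\A^n\). There is an ergodic measure \(\nu_V\) on
\(X(V)\) with \(P_{\nu_V}(\varphi)\geq p(V)\) and \(\nu_V[w]>0\) for all
\(w\in V\). If \(|V|\geq2\), it has positive entropy.
\end{lemma}

\begin{proof}
Let \(\eta\) be the law under which the blocks \(x_{[in,(i+1)n)}\) are
independent and equal \(w\in V\) with probability
\(q_w=\exp(\inf_{[w]}S_n\varphi)/Z(V)\). Since \(\eta\) is ergodic for
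\(\sigma^n\), the measure \(\nu_V=\frac1n\sum_{j<n}\sigma^j_*\eta\) is ergodic
for \(\sigma\). Moreover,
\[
 nh_{\nu_V}=-\sum_wq_w\log q_w,\qquad
 n\int\varphi\,d\nu_V=\int S_n\varphi\,d\eta
 \geq\sum_wq_w\inf_{[w]}S_n\varphi.
\]
The two right-hand sides add up to \(\log Z(V)\).
\end{proof}

\section{Finite cores and sequential pressure}
\label{sec:cores}

\subsection{Finite-core exhaustion}

\begin{proof}[Proof of Theorem~\ref{thm:dbar}]
The cores increase with \(m\), so the limit exists.

For the lower bound, let \(\lambda\) be a joining of \(\mu\) with some
\(\nu\in\M(X_m)\). By Birkhoff's theorem, the density \(e(x,y)\) of
\(\{i\geq0:x_i\neq y_i\}\) exists almost surely, and its integral is
\(\lambda\{x_0\neq y_0\}\). Take elements \(0\leq t_0<t_1<\cdots\) of a
decomposition of \(y\). Since \(y_{[t_0,t_j)}\in\G^*\),
\[
 D_{t_j-t_0}(\sigma^{t_0}x)\leq\#\{0\leq i<t_j:x_i\neq y_i\}.
\]
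Thus \(\Delta(x)\leq e(x,y)\), and integration gives
\(\int\Delta\,d\mu\leq\bar d(\mu,\nu)\).

For the upper bound, put \(\delta(x)=\liminf_nD_n(x)/n\) and \(q=|g_1|\). The
inclusion \(W_nW_{n'}\subset W_{n+n'}\) gives
\begin{equation}\label{eq:subadd}
 D_{n+n'}(x)\leq D_n(x)+D_{n'}(\sigma^nx).
\end{equation}
The residues modulo \(q\) of the lengths of words in \(\G^*\) are closed under
addition, so they form a subgroup of \(\Z/q\Z\). Hence there is a constant \(C\)
with the following property: whenever \(W_n\neq\varnothing\), some
\(1\leq c\leq C\) satisfies \(W_c\neq\varnothing\) and \(q\mid n+c\). For this
\(c\) we have \(D_{n+c}\leq D_n+C\). Therefore
\[
 \delta(x)=\liminf_{k\to\infty}\frac{D_{qk}(x)}{qk}\qquad(x\in\Sigma).
\]
Since \(g_1^k\in W_{qk}\), we have \(0\leq D_{qk}\leq qk\). By
\eqref{eq:subadd}, Kingman's theorem \cite{Kingman} applies to \((D_{qk})_k\)
and the \(\mu\)-preserving map \(\sigma^q\). It shows that, \(\mu\)-almost
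everywhere,
\begin{equation}\label{eq:kingman}
 \frac{D_{qk}}{qk}\longrightarrow\delta,\qquad
 \delta\circ\sigma^q=\delta,\qquad\text{and hence}\qquad
 \Delta=\min_{0\leq j<q}\delta\circ\sigma^j.
\end{equation}

We next select the phases at which this minimum is attained. Put
\(A=\{\delta=\Delta\}\) and \(N=\sum_{j<q}\mathbf1_A\circ\sigma^j\). Almost
everywhere, \(\mathbf1_A\) is \(\sigma^q\)-invariant, \(N\) is
\(\sigma\)-invariant, and \(N\geq1\). The measure
\(\mu'=(q\mathbf1_A/N)\,\mu\) is therefore \(\sigma^q\)-invariant, and comparing
densities gives
\[
 \frac1q\sum_{j<q}\sigma^j_*\mu'=\mu.
\]
So \(\mu'\) is a probability measure. Because \(\mu'\) is carried by \(A\) and
\(\Delta\) is invariant,
\begin{equation}\label{eq:phase}
 \int\delta\,d\mu'=\int\Delta\,d\mu'=\int\Delta\,d\mu.
\end{equation}

Let \(n\) be a multiple of \(q\). For each word in \(\A^n\), fix a closest word
in \(W_n\) in Hamming distance. Substituting it in every block
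\([in,(i+1)n)\) defines a continuous map \(\pi_n:\Sigma\to X(W_n)\) commuting
with \(\sigma^n\). Let \(\lambda'\) be the image of \(\mu'\) under
\(x\mapsto(x,\pi_nx)\), and set
\[
 \lambda_n=\frac1n\sum_{j<n}(\sigma\times\sigma)^j_*\lambda'.
\]
This measure is invariant under \(\sigma\times\sigma\). Its first marginal is
\(\mu\), and its second is carried by \(X(W_n)\), which lies in a finite core.
By \eqref{eq:kingman}, \eqref{eq:phase}, and bounded convergence,
\[
 \lambda_n\{x_0\neq y_0\}=\frac1n\int D_n\,d\mu'
 \longrightarrow\int\Delta\,d\mu
\]
as \(n\to\infty\) through multiples of \(q\). This proves the formula.

If \(\mu\) is ergodic, almost every ergodic component of \(\lambda_n\) joins
\(\mu\) with an ergodic measure on \(X(W_n)\). One such component gives
\(\{x_0\neq y_0\}\) at most the mass that \(\lambda_n\) does. The last assertion
holds because \(\Delta\) vanishes on \(\Xcon(\G)\).
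\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exhaustion}]
Put \(s=\sup_np(W_n)\), a finite number. We have
\[
 s\leq\lim_mP_{X_m}(\varphi)\leq\Pseq(\varphi,\G)
 \leq\sup\Bigl\{P_\mu(\varphi):\int\Delta\,d\mu=0\Bigr\}
 \leq\lim_mP_{X_m}(\varphi).
\]
The first inequality is Lemma~\ref{lem:block}. The next two hold because
\(X_m\subset\Xcon(\G)\subset\{\Delta=0\}\). The last follows from
Theorem~\ref{thm:dbar} and the \(\bar d\)-continuity of free energy.

It remains to show \(P_{X_m}(\varphi)\leq s\). Let \(R\) be the greatest length
of a word in \(F_m\). Each \(u\in\Lcal_n(X_m)\) extends to a word
\(w=u'uu''\in\G^*\) with \(|u'|,|u''|<R\). This word and the two lengths
\(|u'|,|u''|\) determine \(u\), and
\(\inf_{[w]}S_{|w|}\varphi\geq\inf_{[u]}S_n\varphi-2R\|\varphi\|\). Hence
\[
 Z(\Lcal_n(X_m))\leq e^{2R\|\varphi\|}\sum_{0\leq i,j<R}Z(W_{n+i+j})
 \leq R^2e^{2R(\|\varphi\|+|s|)}e^{ns}.
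\]
Now apply \eqref{eq:pressure}.
\end{proof}

Together with Lemma~\ref{lem:block}, the theorem shows that ergodic sequential
measures suffice to compute \(\Pseq\).

\subsection{Distances to FSP and FSSP}

For a class \(\C\subset\M(X)\), write
\(P_\C(\psi)=\sup_{\nu\in\C}P_\nu(\psi)\).

\begin{lemma}[Perturbing towards an ergodic measure]
\label{lem:perturb}
Let \(\C\subset\M(X)\) be nonempty and convex, let \(\mu\in\M(X)\) be ergodic,
and let \(t>P_X(\varphi)-P_\mu(\varphi)\). Then
\[
 \inf\bigl\{P_\C(\varphi+f)-P_\mu(\varphi+f):
      f\in C(X),\ \|f\|\leq t/2\bigr\}\leq0.
\]
The inequality is strict if \(\mu\) is not approximable by \(\C\).
\end{lemma}

\begin{proof}
Let \(K\) be the closure of \(\{(\nu,h_\nu):\nu\in\C\}\) in
\(\M(X)\times\mathbb R\). It is compact, and it is convex because entropy is
affine. Upper semicontinuity gives \(s\leq h_\nu\) for \((\nu,s)\in K\). The
quantity to be minimized is
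\[
 \max_{(\nu,s)\in K}\Bigl(s+\int\varphi\,d\nu-P_\mu(\varphi)
   +\int f\,d(\nu-\mu)\Bigr).
\]
The expression in parentheses is continuous and affine in \((\nu,s)\) and in
\(f\) separately. By the minimax theorem \cite{Sion}, the infimum over \(f\)
equals
\begin{equation}\label{eq:minimax}
 \max_{(\nu,s)\in K}\Bigl(s-h_\nu+P_\nu(\varphi)-P_\mu(\varphi)
   -\frac t2\|\nu-\mu\|\Bigr),
\end{equation}
where the last norm is that of \(C(X)^*\). The maximum is attained, since the
function maximized is an infimum of continuous functions.

As \(\mu\) is ergodic, the Lebesgue decomposition of \(\nu\neq\mu\) has the form
\(\nu=(1-\alpha)\mu+\alpha\nu'\), with \(0<\alpha\leq1\) and \(\nu'\in\M(X)\)
singular with respect to \(\mu\). For \(\nu=\mu\), put \(\alpha=0\). Then
\(\|\nu-\mu\|=2\alpha\) and
\(P_\nu(\varphi)-P_\mu(\varphi)\leq\alpha(P_X(\varphi)-P_\mu(\varphi))\). So the
function in \eqref{eq:minimax} is at most
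\[
 -(h_\nu-s)-\alpha\bigl(t-P_X(\varphi)+P_\mu(\varphi)\bigr).
\]
This is nonpositive, and it vanishes only if \((\nu,s)=(\mu,h_\mu)\). That point
belongs to \(K\) exactly when \(\mu\) is approximable by \(\C\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
We omit \(\G\) from the notation. The function \(\gamma=P_X-\Pseq\) is
nonnegative and \(2\)-Lipschitz, and its zero set is \(\FSP\). Thus
\(\dist(\varphi,\FSP)\geq\gamma(\varphi)/2\).

Given \(\psi\in C(X)\) and \(\eps>0\), choose an ergodic sequential \(\mu\) with
\(P_X(\psi)-P_\mu(\psi)<\gamma(\psi)+\eps\). Lemma~\ref{lem:perturb} with
\(\C=\M(X)\) gives \(f\) such that
\[
 \|f\|\leq\tfrac12(\gamma(\psi)+\eps),\qquad
 \gamma(\psi+f)\leq P_X(\psi+f)-P_\mu(\psi+f)<\eps.
\]
Start at \(\varphi\) and repeat this step with tolerances \(2^{-i}\eps\),
\(i\geq1\). The resulting perturbations satisfy
\(\sum_i\|f_i\|\leq\gamma(\varphi)/2+\eps\), and
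\(\gamma(\varphi+\sum_if_i)=0\) by continuity. This proves the first formula.

If there are no residual measures, both sides of the second formula vanish.
Assume that there are some. Let \(\psi\in\SSP\), and let \(\mu\) be an ergodic
equilibrium state of \(\psi\). If \(\mu\) were approximable by residual
measures, we would have \(\Pres(\psi)=P_X(\psi)\), which is impossible. So
\(\mu\) is stable, \(\Pst(\psi)=P_X(\psi)\), and
\[
 P_X(\varphi)-\Pst(\varphi)\leq2\|\varphi-\psi\|.
\]
In particular, \(\SSP\) is empty if no measure is stable.

Conversely, let \(\mu\) be stable and \(t>P_X(\varphi)-P_\mu(\varphi)\). Apply
Lemma~\ref{lem:perturb} to the convex class of residual measures. It gives \(f\)
with \(\|f\|\leq t/2\) and
\[
 \Pres(\varphi+f)<P_\mu(\varphi+f)\leq\Pseq(\varphi+f).
\]
Thus \(\dist(\varphi,\SSP)\leq t/2\), and the second formula follows. The final
assertion holds because two closed sets coincide exactly when their distance
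functions do.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
Suppose first that a word \(u\) of \(X\) occurs in no generator. Then
\(\nu[u]=0\) for every residual \(\nu\). This is essentially
\cite[Lemma~4.1]{Pavlov}, and we recall the argument. Let \(x\in X\) contain
\(u\) at a set of positions unbounded above and below. Choose
\(x^{(i)}\in\Xcon(\G)\) converging to \(x\), with decompositions \(B_i\)
converging in \(\{0,1\}^\Z\) to a set \(B\). If \(u\) occupies \([t,t+|u|)\) in
\(x\), then \(B_i\) meets \((t,t+|u|)\) for all large \(i\), and so does \(B\).
Hence \(B\) is unbounded in both directions. Consecutive elements of \(B\) are
consecutive in \(B_i\) for large \(i\), so \(B\) is a decomposition of \(x\). By
Poincar\'e recurrence, \(\nu\)-almost every point of \([u]\) therefore lies in
\(\Xcon(\G)\), and \(\nu[u]=0\).

It follows that every ergodic measure giving positive mass to \([u]\) is stable.
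Choose \(v\in\G^*\) containing \(u\), and \(n\) with \(W_n\neq\varnothing\). The
block measure of \(V=vW_n^k\) is then stable. Lemmas~\ref{lem:padding}
and~\ref{lem:block} give, as \(k\to\infty\), that
\(\Pst(\varphi,\G)\geq p(W_n)\). So \(\Pst=\Pseq\) by
Theorem~\ref{thm:exhaustion}, and Theorem~\ref{thm:distance} applies.

Now suppose that all residual measures have entropy zero. If \(X\) is finite,
the dense set \(\Xcon(\G)\) is all of \(X\), and \(\SSP=C(X)\). Otherwise take
\(a,b\) from Lemma~\ref{lem:ab} and use \(V=\{a,b\}W_n^k\). Its block measure
has positive entropy, hence is stable, and \(p(V)\geq p(aW_n^k)\). We conclude
as before.
\end{proof}

\subsection{FSP and FSSP differ on every infinite coded shift}

\begin{proof}[Proof of Theorem~\ref{thm:everyshift}]
Take \(a,b\in W_\ell\) from Lemma~\ref{lem:ab}, and put \(L_0=0\). For
\(k\geq1\), let \(n_k\) be the least positive multiple of \(k!\,|g_1|\) with
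\(n_k\geq L_{k-1}\). Define
\[
 N_k=n_k+2,\qquad V_k=F_k^*\cap\A^{n_k},\qquad
 U_k=a^{N_k}(V_ka)^k,\qquad \Hc_k=U_k\,b^{N_k},
\]
and let \(L_k\) be the common length of the words in \(\Hc_k\). The set \(V_k\)
contains a power of \(g_1\). The sequences \(N_k\) and \(L_k\) increase, and
\begin{equation}\label{eq:scales}
 (N_k-1)\ell>L_{k-1}.
\end{equation}
Let \(\Hc=\bigcup_k\Hc_k\subset\G^*\). We call the elements of \(\Hc_k\)
generators of level \(k\). Suitable \(a,b\) can be found by a search through
\(\G^*\), after which the levels can be listed in order from an enumeration of
\(\G\).

Every nonempty \(w\in\G^*\) has a power in \(V_k\) for large \(k\). Hence every
word of \(X\) occurs in a word of \(\Hc\), and \(X(\Hc)=X\). We record three
properties of the construction.
\begin{enumerate}
\item The word \(b^{N_k}\) does not occur in \(X(U_k)\). Indeed, in a
concatenation of words of \(U_k\), successive displayed copies of \(a\) are
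separated by at most \(n_k\) symbols. So every subword of length
\(N_k\ell\geq n_k+2\ell\) contains \(a\), whereas \(b^{N_k}\) does not.
\item If \(t\) belongs to an \(\Hc\)-decomposition of \(x\), then
\(x_{[t-2\ell,t+2\ell)}=bbaa\).
\item Two occurrences of \(bbaa\) cannot be at distance \(d\) with
\(0<d\leq\ell\). Otherwise \(bbaa\) would have period \(d\), and moving its
first \(a\) to the left in steps of \(d\) would produce an occurrence of \(a\)
in \(bb\).
\end{enumerate}

We first prove unique representation. Let \(B\) and \(B'\) be
\(\Hc\)-decompositions of \(x\), and let \(s<e\) be consecutive in \(B\), with
\(x_{[s,e)}\) of level \(k\). Suppose that \(B'\) meets \((s,e)\), and let \(t\)
be its first element there. By (2) and (3), \(s+\ell<t<e-\ell\). The word
\(x_{[t-\ell,t)}=b\) cannot lie in the prefix \(a^{N_k}\), and
\(x_{[t,t+\ell)}=a\) cannot lie in the suffix \(b^{N_k}\). Therefore
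\[
 s+N_k\ell<t<e-N_k\ell.
\]
The generator of \(B'\) ending at \(t\) begins at or before \(s\). By
\eqref{eq:scales} its level is at least \(k\), so it ends with \(b^{N_k}\). This
copy of \(b^{N_k}\) lies inside \(x_{[s,e-N_k\ell)}\in U_k\), contradicting (1).
Hence \(B'\subset B\), and \(B'=B\) by symmetry.

Next we show that \(X(U_k)\subset\Xres(\Hc)\). A point \(x\in X(U_k)\) belongs
to \(X\) and contains \(a^{N_k}\) on some interval \([s,s+N_k\ell)\). By (2), an
\(\Hc\)-decomposition of \(x\) would have no element in
\([s+\ell,s+N_k\ell]\). It would then use a generator of length at least
\((N_k-1)\ell\). By \eqref{eq:scales}, that generator contains \(b^{N_k}\),
again contradicting (1).

Finally, fix \(\varphi\) and \(n\) with \(W_n\neq\varnothing\). For large \(k\)
we have \(W_n\subset F_k^*\) and \(n\mid n_k\), so \(W_n^{n_k/n}\subset V_k\)
and \(p(V_k)\geq p(W_n)\). Theorem~\ref{thm:exhaustion} now gives
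\(\liminf_kp(V_k)\geq\Pseq(\varphi,\G)\). The displayed copies of \(a\) and
\(b\) make up a fraction at most \((2N_k+k)\ell/(kn_k)\) of the words in \(U_k\)
and in \(\Hc_k\), and this tends to zero. Apply Lemmas~\ref{lem:padding}
and~\ref{lem:block} to \(\Hc_k\) and to \(U_k\). We obtain
\[
 \Pseq(\varphi,\Hc)\geq\Pseq(\varphi,\G),\qquad
 \Pres(\varphi,\Hc)\geq\Pseq(\varphi,\G).
\]
The first inequality is an equality because \(\Xcon(\Hc)\subset\Xcon(\G)\). The
second and \eqref{eq:max} then give \(\Pres(\varphi,\Hc)=P_X(\varphi)\). Thus
\(\SSP(X,\Hc)\) is empty, while \(\FSP(X,\Hc)=\FSP(X,\G)\) is nonempty by
Theorem~\ref{thm:distance}.
\end{proof}

\subsection{FSP and FSSP can differ for every presentation}

Whatever the generating set, a point of \(\Xcon(\G)\) contains arbitrarily long
words \(w\) with \(w^\infty\in X\). We construct \(X\) so that subshifts
containing no such words carry all the pressure in the limit. We use the
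Thue--Morse subshift \(T\subset\{0,1\}^\Z\), in which no \emph{cube} \(vvv\),
with \(v\) nonempty, occurs \cite[Chapter~2]{Lothaire}.

\begin{proof}[Proof of Theorem~\ref{thm:everycode}]
Define
\[
 r_1=1,\qquad L_k=4(kr_k+3),\qquad r_{k+1}=(k+2)L_k+2,
\]
so that \(r_k+1<L_k<r_{k+1}\). A \emph{\(k\)-marker} with label
\(s\in\{0,1\}\) is an occurrence of \(10^{r_k+s}1\). Its position is that of its
first symbol. A \emph{\(k\)-chain} is a finite sequence of successive
\(k\)-markers in which neighbouring positions differ by at most \(L_k\). Let
\(X\) be the set of binary sequences in which no chain, for any \(k\), has a
cube as its word of labels. A violation is witnessed by a finite word, and
\(0^\infty\in X\), so \(X\) is a subshift.

We first show that \(X\) is coded. Put
\[
 \B_k=10^{L_k}\,\Lcal_{kL_k}(X)\,0^{L_k}1,\qquad \G_0=\bigcup_{k\geq1}\B_k.
\]
The words of \(\B_k\) have length \(r_{k+1}\). Let
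\(w=10^{L_k}u0^{L_k}1\in\B_k\). A maximal run of zeros adjacent to one of the
two outer ones has length at least \(L_k\) and less than \(r_{k+1}\), so it does
not form a marker. Hence every marker in \(w\) lies in \(u\), and it is a
\(j\)-marker with \(j\leq k\).

Now let \(w\) be one term of a bi-infinite concatenation of words that all begin
and end with \(1\). Every marker of the concatenation lies within one term. A
\(j\)-marker in \(w\) is at distance greater than \(L_k\geq L_j\) from every
marker outside \(w\). Thus:
\begin{equation}\label{eq:isolate}
 \text{a chain with a marker in \(w\) lies in \(u\), so its label word is not a
 cube.}
\end{equation}
It follows that \(\Xcon(\G_0)\subset X\). Every word of \(X\) occurs in some
word of \(\G_0\), so \(X=X(\G_0)\). By Lemma~\ref{lem:padding} and
\eqref{eq:pressure},
\begin{equation}\label{eq:Bk}
 \liminf_{k\to\infty}p(\B_k)\geq P_X(\varphi)\qquad(\varphi\in C(X)).
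\end{equation}
Lemma~\ref{lem:block} then gives \(\FSP(X,\G_0)=C(X)\).

For \(k\geq2\) and \(s\in\{0,1\}\), put
\[
 C_{k,s}=10^{r_k+s}1^{2-s}\,(\B_{k-1})^{k-1}.
\]
All these words have length \(kr_k+3=L_k/4\). Let \(Y_k\) consist of all shifts
of the sequences \(\cdots c_{-1}c_0c_1\cdots\) for which there is \(\tau\in T\)
with \(c_i\in C_{k,\tau_i}\) for all \(i\). This set is compact and invariant.
The \(k\)-markers of such a sequence are precisely the initial markers of the
\(c_i\). Their labels spell \(\tau\), which contains no cube. All other chains
are covered by \eqref{eq:isolate}. Thus \(Y_k\subset X\).

For \(\tau\in T\) and \(j\geq1\), the set \(\Lcal_{jL_k/4}(Y_k)\) contains
\(C_{k,\tau_1}\cdots C_{k,\tau_j}\). So \eqref{eq:super} and \eqref{eq:pressure}
give \(P_{Y_k}(\varphi)\geq\min_sp(C_{k,s})\). The initial word of \(C_{k,s}\)
makes up a fraction \((r_k+3)/(kr_k+3)\) of its length, which tends to zero.
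Lemma~\ref{lem:padding} and \eqref{eq:Bk} therefore yield
\begin{equation}\label{eq:Yk}
 \lim_{k\to\infty}P_{Y_k}(\varphi)=P_X(\varphi)\qquad(\varphi\in C(X)).
\end{equation}

We claim that \(w^\infty\notin X\) for every word \(w\) of \(Y_k\) with
\(|w|\geq L_k/2\). Each word of \(Y_k\) of length \(L_k/2\) contains a whole
\(c_i\), hence a \(k\)-marker. Each window of length \(L_k\) in \(w^\infty\)
contains a subword of \(w\) of length \(L_k/2\). Thus successive \(k\)-markers
of \(w^\infty\) are at distance at most \(L_k\). The \(k\)-markers whose
positions lie in three consecutive periods form a chain, and its label word is a
cube. This proves the claim.

Let \(\G\) be any generating set with \(X(\G)=X\). A point of
\(Y_k\cap\Xcon(\G)\) would contain a word \(w\in\G^*\) with \(|w|\geq L_k/2\),
and then \(w^\infty\in X\). Hence \(Y_k\subset\Xres(\G)\) for all \(k\geq2\),
and \eqref{eq:Yk} gives \(\Pres(\cdot,\G)=P_X\). So \(\FSSP(X,\G)\) is empty,
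while \(\FSP(X,\G)\) is nonempty by Theorem~\ref{thm:distance}. Since \(X\)
contains markers of every size, it is infinite. Applying
Theorem~\ref{thm:everyshift} to \(\G_0\) gives the last assertion.
\end{proof}

\section{Computability and consequences}
\label{sec:consequences}

\subsection{Pressure and equilibrium states}

\begin{proof}[Proof of Corollary~\ref{cor:compute}]
The finite sets \(F_m^*\cap\A^n\) can be computed from the generator list. The
set \(\Lcal_n(X)\) is known as soon as the language list produces a longer word.
The infimum and supremum of \(S_n\varphi\) on a cylinder of \(\Sigma\) are
computable from the name of \(\varphi\). By Theorem~\ref{thm:exhaustion} and
\eqref{eq:pressure},
\[
 \Pseq(\varphi,\G)=\sup_{m,n}p(F_m^*\cap\A^n),\qquad
 P_X(\varphi)=\inf_n\frac1n\log\overline Z(\Lcal_n(X)).
\]
So we can compute rationals \(l_j\nearrow\Pseq(\varphi,\G)\) and
\(u_j\searrow P_X(\varphi)\). Stop when \(u_j-l_j<2\eps\), and return the
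midpoint. This algorithm is sound. By Theorem~\ref{thm:distance}, it halts
whenever \(\eps\) exceeds the distance to \(\FSP(X,\G)\).

For the converse we use the discontinuity argument of
\cite[Theorem~A(iii)]{BDWY}. The distance is zero if \(\G\) is finite, so let
\(\G\) be infinite. Suppose that a sound algorithm halts. It has read only
finite initial parts of the two lists. For each \(n\), we have
\(\Lcal_n(X_m)=\Lcal_n(X)\) for all large \(m\). Hence, for large \(m\), the
parts read also begin valid lists for \(F_m\) and \(X_m\). The output is thus
within \(\eps\) of both \(P_X(\varphi)\) and \(P_{X_m}(\varphi)\). This gives
\(P_X(\varphi)-\Pseq(\varphi,\G)\leq2\eps\), so the distance is at most
\(\eps\).

For the equilibrium states we quote \cite[Lemma~2.5 and
Corollary~2.6]{Hedges}, whose proofs make no use of generators. They show that,
given a length-ordered list of the language of a subshift \(X\), a name for
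\(\varphi\), and rationals increasing to \(P_X(\varphi)\), the set of
equilibrium states is recursively compact, uniformly in these data. They also
show that a unique equilibrium state is computable. When
\(\varphi|_X\in\FSP(X,\G)\), the \(l_j\) are such rationals.
\end{proof}

\subsection{Examples}

\begin{example}[A sequential measure with no stationary decomposition]
\label{ex:nolift}
Let \(\G\) consist of all nonempty words over \(\{-1,1\}\) with sum zero, and
let \(\mu\) be the fair Bernoulli measure. The two-sided simple random walk with
steps \(x_i\) is recurrent in both time directions. Its zero set is a
decomposition of \(x\), so \(\mu\) is sequential.

Every decomposition of \(x\) lies in a single level set of the walk. Almost
surely, all these level sets have density zero. A stationary, almost surely
nonempty random subset of \(\Z\) has positive density almost surely. Hence no
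invariant probability measure on pairs \((x,B)\), with \(B\) a decomposition of
\(x\), projects to \(\mu\). There is thus no induced probability measure to
which the arguments of \cite{BDWY,Hedges} could be applied, although
Theorem~\ref{thm:dbar} approximates \(\mu\) in \(\bar d\).
\end{example}

\begin{example}[Failure in the presence of an entropy gap]
\label{ex:gap}
We construct a uniquely represented presentation of the full shift on
\(\A=\{\mathtt u,\mathtt d,\mathtt z\}\) such that
\[
 \hcon>\hres,\qquad \FSP(X,\G)=C(X),\qquad \FSSP(X,\G)\neq C(X).
\]
Put \(\chi(\mathtt u)=1\), \(\chi(\mathtt d)=-2\), and \(\chi(\mathtt z)=0\). A
\emph{syllable} is a word \(\mathtt z^ke\) with \(k\geq0\) and
\(e\in\{\mathtt u,\mathtt d\}\). It acts on a nonnegative integer counter by
\[
 c\longmapsto
 \begin{cases}
  c+\chi(e),&c+\chi(e)>k^2,\\
  0,&\text{otherwise}.
 \end{cases}
\]
This map is nondecreasing and is bounded above by \(\max\{c+\chi(e),0\}\). Let
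\(\G\) consist of the nonempty strings of syllables which, starting from \(0\),
return the counter to \(0\) for the first time at their end. Then \(\G^*\)
consists of all strings of syllables taking \(0\) to \(0\).

A decomposition of \(x\) is the zero set of a bi-infinite trajectory of the
counter along the syllables of \(x\). Let \(c\) and \(c'\) be two such
trajectories. We have \(c\leq c'\) at each zero of \(c\), and by monotonicity at
all later times. The zeros are unbounded below, so \(c\leq c'\) everywhere. By
symmetry \(c=c'\), and the representation is unique. This is the monotone
coupling familiar from queueing theory \cite{Loynes}.

If \(k=\lceil\sqrt n\,\rceil\), then \(\A^n\mathtt z^k\mathtt d\subset\G^*\),
because the counter is at most \(n\) before the last syllable. So \(X=\Sigma\).
Lemma~\ref{lem:padding}, \eqref{eq:pressure}, and Theorem~\ref{thm:exhaustion}
give \(\FSP(X,\G)=C(X)\).

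To prove the entropy gap, define heights by \(\rho(0)=0\) and
\(\rho(t+1)-\rho(t)=\chi(x_t)\). Let \(\mu\) be ergodic with
\(\int\chi(x_0)\,d\mu<0\). Almost surely \(\rho(t)\to\mp\infty\) as
\(t\to\pm\infty\). Hence the times \(t\) with \(\rho(t)<\rho(i)\) for all
\(i<t\) are unbounded in both directions. Each of them follows a \(\mathtt d\),
so it is a syllable boundary. For two such times \(s<t\), a counter started from
\(0\) at \(s\) has value at most \(\rho(t)-\min_{s\leq i\leq t}\rho(i)=0\) at
\(t\). Thus \(x_{[s,t)}\in\G^*\), and \(\mu\) is sequential. Consequently every
residual measure lies in the compact set \(\{\nu:\int\chi(x_0)\,d\nu\geq0\}\).
This set omits the unique measure of maximal entropy, for which the integral is
\(-1/3\). Upper semicontinuity gives \(\hres<\log3=\hcon\).

Finally, let \(\|\varphi-4\cdot\mathbf1_{[\mathtt u]}\|<1/10\), so that
\(P_X(\varphi)\geq3.9\). Let \(V_n\) be the set of words of length \(n\) with
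positive \(\chi\)-sum. Every other word of length \(n\) contains at most
\(2n/3\) copies of \(\mathtt u\), so
\[
 p(\A^n\setminus V_n)\leq\log3+\tfrac83+\tfrac1{10}<3.87.
\]
By \eqref{eq:pressure}, \(p(V_n)\to P_X(\varphi)\). Put
\[
 U_n=\mathtt u^{(n+1)^2}(V_n\mathtt u)^{n^2}.
\]
In a point of \(X(U_n)\), each syllable contains at most \(n\) copies of
\(\mathtt z\). After a displayed block \(\mathtt u^{(n+1)^2}\), any trajectory
of the counter has value at least \((n+1)^2\). From then on the height never
falls more than \(2n\) below its value at that time. By induction, the counter
follows the height and stays above \(n^2\) forever. So no trajectory has zeros
unbounded above, and \(X(U_n)\subset\Xres(\G)\).

Lemmas~\ref{lem:padding} and~\ref{lem:block} now give
\(\Pres(\varphi,\G)=P_X(\varphi)\). Thus the open ball of radius \(1/10\) about
\(4\cdot\mathbf1_{[\mathtt u]}\) is disjoint from \(\SSP(X,\G)\), and therefore
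from \(\FSSP(X,\G)\).
\end{example}

\end{document}
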